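\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\kr}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}

\title{How negative can a short character sum be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watkins asked how negative the mean value of a real character of conductor $|D|$ can be on the integers up to $(\log|D|)^B$. Granville and Soundararajan predicted that the answer is the value $\gamma(B)$ of an extremal problem for an integral equation. We solve this extremal problem for all sufficiently large $B$, and find an asymptotic formula for $\gamma(B)$. We also confirm their prediction, for every $B\geq1$, outside a sparse set of discriminants.
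\end{abstract}

\maketitle

\section{Introduction}

\subsection{Negative sums of real characters}
For a fundamental discriminant $D$ and $B>0$ let
\[
S(D,B):=\frac1{(\log|D|)^B}\sum_{n\leq(\log|D|)^B}\kr Dn
\quad\text{and}\quad
\beta(B):=\liminf_{|D|\to\infty}S(D,B),
\]
and let $\rho$ be Dickman's function. Granville and Soundararajan proved the following.
\begin{itemize}
\item \emph{Positive values} \cite[Thms.~3 and 9]{GSLarge}: $\limsup_{|D|\to\infty} S(D,B)\geq\rho(B)$. Complex characters of prime modulus have mean values of this size pointing in every direction.
\item \emph{Very short sums} \cite[Thm.~1]{GSSpec}: if $B\leq1$ then $\beta(B)=-0.656999\ldots$. In the extremal example, due to Hall and Montgomery (see \cite{Hall}), the character is $1$ on the primes up to a certain point and $-1$ thereafter.
\item \emph{Negative values} \cite[Thm.~9]{GSSpec}: in answer to a question of Watkins, for all $B>0$,
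\begin{equation}\label{eq:known}
\beta(B)\leq\gamma(B)\quad\text{where}\quad-\rho(B)\leq\gamma(B)<0.
\end{equation}
\end{itemize}
They expect that $\beta(B)=\gamma(B)$ for all $B$. After a change of scale, $\gamma(B)$ is defined as follows. For $0<\delta\leq1$ let $\mc C_\delta$ be the set of measurable $\chi:[0,\infty)\to[-1,1]$ that equal $1$ on $[0,\delta]$ and vanish on $(1,\infty)$, and let $\mc C$ be the union of the $\mc C_\delta$. For $\chi\in\mc C_\delta$ let $\sigma_\chi$ be the solution of
\begin{equation}\label{eq:IE}
v\sigma_\chi(v)=\int_0^v\chi(t)\sigma_\chi(v-t)\,dt,\qquad\sigma_\chi(v)=1\text{ for }0\leq v\leq\delta,
\end{equation}
with $\sigma_\chi(v)=0$ for $v<0$. Then
\[
\gamma(B):=\inf_{\chi\in\mc C}\sigma_\chi(B).
\]
We know of no evaluation of $\gamma(B)$, exact or asymptotic, beyond $B=1$.

Our first result solves this extremal problem when $B$ is large. Let $\chi_a\in\mc C$ equal $1$ on $[0,a]$ and $-1$ on $(a,1]$. Then $\sigma_a:=\sigma_{\chi_a}$ equals $1$ on $[0,a]$, and is continued by
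\[
v\sigma_a'(v)=\sigma_a(v-1)-2\sigma_a(v-a).
\]

\begin{theorem}\label{thm:extremal}
There is a constant $B_0$ such that
\[
\gamma(B)=\min_{0<a<1}\sigma_a(B)\quad\text{for all }B\geq B_0.
\]
Moreover, every $\chi\in\mc C$ with $\sigma_\chi(B)=\gamma(B)$ is almost everywhere equal to some $\chi_a$ with $a=\frac12-\frac{1+o(1)}{2\log B}$.
\end{theorem}

Next we determine the size of $\gamma(B)$. An asymptotic formula is given in Proposition \ref{prop:asymp}.

\begin{theorem}\label{thm:size}
As $B\to\infty$ we have
\[
\gamma(B)=-\rho(B)\exp\Big(-\Big(\frac{\pi^2}2+o(1)\Big)\frac B{(\log B)^2}\Big).
\]
\end{theorem}

By \eqref{eq:known}, the right-hand side is an unconditional upper bound for $\beta(B)$. We do not prove that $\beta(B)=\gamma(B)$, but we show that only very few discriminants can violate this prediction.

\begin{theorem}\label{thm:sparse}
Fix $B\geq1$ and $0<\eps<1$. Of the fundamental discriminants with $|D|\leq X$,
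\begin{itemize}
\item at least $X^{1-o(1)}$ satisfy $S(D,B)<\gamma(B)+\eps$;
\item only $O_{B,\eps}(X^{1-\eps/(20B)})$ satisfy $S(D,B)<\gamma(B)-\eps$.
\end{itemize}
\end{theorem}

Thus, outside a sparse set, the negative values fall short of the positive ones by a factor that tends to infinity with $B$. This contrasts with the behaviour of complex characters. Negative values of the same shape also occur in much longer sums.

\begin{theorem}\label{thm:long}
Fix $\eps>0$. Let $q$ be large, $y=\frac14\log q$ and $u_0(\eps)\leq u\leq y^{1/2-\eps}$. There are a fundamental discriminant $D\in(q,2q]$ and a number $x=y^v$, with $|v-u|\leq4u/\log u$, for which
\[
\sum_{n\leq x}\kr Dn\leq-x\rho(v)\exp\Big(-\Big(\frac{\pi^2}2+o_{u\to\infty}(1)\Big)\frac v{(\log v)^2}\Big).
\]
\end{theorem}

\subsection{Real multiplicative functions on smooth numbers}
The constant $\gamma(u)$ has a meaning that does not involve characters. Let $P(n)$ be the largest prime factor of $n$, and put
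\[
\Psi(x,y;f):=\sum_{n\leq x,\ P(n)\leq y}f(n).
\]

\begin{proposition}\label{prop:smooth}
Fix $u\geq1$ and let $x=y^u\to\infty$. The minimum of $\Psi(x,y;f)$ over the completely multiplicative $f:\mathbb N\to[-1,1]$ is $(\gamma(u)+o(1))x$. The same is true if $f$ takes only the values $\pm1$.
\end{proposition}

This is a variant of the Structure Theorem of \cite{GSSpec}. Together with Theorem \ref{thm:size} it has the following consequence.

\begin{corollary}\label{cor:QR}
As $y\to\infty$, the least proportion of quadratic residues among the $y$-smooth integers up to $y^u$, over all prime moduli $\ell>y$, tends to a limit. As $u\to\infty$ this limit is
\[
\frac12-\exp\Big(-\Big(\frac{\pi^2}2+o(1)\Big)\frac u{(\log u)^2}\Big).
\]
\end{corollary}

When $u=1$ the limit is the constant $0.1715\ldots$ of \cite{GSSpec}. We have not computed $B_0$, and make no claim about the extremal functions for $1<B<B_0$.

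Complex saddle points were used by Hildebrand and Tenenbaum \cite{HiT} to describe the oscillations of solutions of differential-difference equations. La Bret\`eche and Tenenbaum \cite{BT} evaluate $\Psi(x,y;f)$ when the Dirichlet series of $f$ is close to a negative power of $\zeta(s)$. Here we need estimates that hold uniformly for an arbitrary measurable $\chi$. We bound the size of the Laplace transform at each frequency, and attain the bound by making $f(p)$ follow a periodic function of $\log p$. This device was used by Hall and Tenenbaum \cite{HT} for ordinary means, and by Granville and Mangerel \cite{GM} for logarithmic means.

\section{The integral equation and its saddle points}

\subsection{Expansions}
Multiplication by $v$ is a derivation for convolution on $[0,\infty)$. It follows, as in \cite[\S3]{GSSpec}, that the solution of \eqref{eq:IE} is
\begin{equation}\label{eq:series}
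\sigma_\chi=\sum_{k\geq0}\frac1{k!}\,1_{[0,\infty)}*\Big(\frac{\chi(t)-1}t\Big)^{*k}.
\end{equation}
Only the terms with $k\leq v/\delta$ contribute to $\sigma_\chi(v)$. Tensor powers of a bounded, weak-$*$ convergent sequence are weak-$*$ convergent, so $\chi\mapsto\sigma_\chi(v)$ is weak-$*$ continuous on the compact set $\mc C_\delta\subset L^\infty[0,1]$.

If $\chi,\tilde\chi\in\mc C$ then \eqref{eq:series} gives
\begin{equation}\label{eq:compare}
\sigma_\chi=\sum_{k\geq0}\frac1{k!}\,\sigma_{\tilde\chi}*\psi^{*k}\quad\text{where }\psi(t):=\frac{\chi(t)-\tilde\chi(t)}t.
\end{equation}
The solution attached to $1_{[0,b]}$ is $\rho(v/b)\geq0$. Taking $\tilde\chi=1_{[0,\delta]}$ in \eqref{eq:compare}, we deduce that
\begin{equation}\label{eq:major}
|\sigma_\chi(v)|\leq\rho(v/b)\quad\text{if $\chi$ is supported on }[0,b].
\end{equation}

In the analysis we write $u$ in place of $B$, and take $u$ to be large. Implied constants are absolute, except in sections \ref{sec:smooth} and \ref{sec:char}. Let $\gamma_0$ be Euler's constant, define $\xi>0$ by $e^\xi=1+u\xi$, so that $\xi\sim\log u$, and put
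\[
I(z):=\int_0^1\frac{e^{zt}-1}t\,dt,\qquad H:=\gamma_0+I(\xi)-u\xi,\qquad L:=\frac{\pi^2u}{2\xi^2}.
\]
We use the classical formulae (see \cite[Ch.~III.5]{Ten})
\begin{equation}\label{eq:rho}
\int_0^\infty\rho(v)e^{zv}\,dv=e^{\gamma_0+I(z)}\quad\text{and}\quad\rho(u)\sim\frac{e^H}{\sqrt{2\pi u}}=u^{-u+o(u)}.
\end{equation}
Taking $\tilde\chi=1_{[0,1]}$ in \eqref{eq:compare}, we find that for all $z\in\mathbb C$,
\begin{equation}\label{eq:phi}
\int_0^\infty\sigma_\chi(v)e^{z(v-u)}\,dv=e^{\phi_\chi(z)},\quad\text{where }\phi_\chi(z):=\gamma_0+\int_0^1\frac{\chi(t)e^{zt}-1}t\,dt-uz.
\end{equation}
Since $\chi$ is real and $|\chi|\leq1$,
\begin{equation}\label{eq:G}
\Re\phi_\chi(\eta+i\tau)\leq G(\eta,\tau):=\gamma_0+\int_0^1\frac{e^{\eta t}|\cos\tau t|-1}t\,dt-u\eta.
\end{equation}
We call $\eta$ \emph{admissible} if $|\eta-\xi|\leq\xi^{-3/2}$. As $I'(\xi)=u$, for admissible $\eta$ and $0\leq k\leq3$ we have
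\begin{equation}\label{eq:moments}
\gamma_0+I(\eta)-u\eta=H+O\Big(\frac u{\xi^3}\Big),\qquad
\int_0^1(1-t)^ke^{\eta t}\,dt=\big(k!+O(\xi^{-3/2})\big)\frac u{\xi^k}.
\end{equation}

\subsection{An asymptotic formula}
The precise form of Theorem \ref{thm:size} is as follows.

\begin{proposition}\label{prop:asymp}
The equation
\begin{equation}\label{eq:zstar}
e^z+uz+1=2i\exp\Big(\frac{\pi\Re z}{2\Im z}\Big)
\end{equation}
has exactly one solution $z_*=\eta_*+i\tau_*$ with $|z_*-\xi-i\pi|<\frac12$. With $G_*:=G(\eta_*,\tau_*)$ we have
\[
\gamma(u)=-\Big(1+O\Big(\frac1\xi\Big)\Big)\sqrt{\frac2{\pi u}}\,e^{G_*}
\quad\text{and}\quad G_*=H-L+O\Big(\frac u{\xi^3}\Big).
\]
\end{proposition}

Its proof rests on a description of all the solutions of \eqref{eq:IE} near $v=u$. For $j\in\{0,1\}$ we say that $\chi$ \emph{pretends to be $(-1)^j$} if
\[
\int_0^1|\chi(t)-(-1)^j|\,e^{\xi t}\,dt\leq7L.
\]
The integrals for $j=0$ and $j=1$ add up to $2u$, so $\chi$ cannot pretend to be both $1$ and $-1$.

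\begin{proposition}\label{prop:structure}
Let $\chi\in\mc C$ and $E:=e^{H-2L}$.

\noindent{\rm(a)} If $\chi$ does not pretend to be $-1$ then $\sigma_\chi(u)\geq-O(E)$.

\noindent{\rm(b)} If $\chi$ pretends to be $-1$ then
\begin{equation}\label{eq:second}
\phi_\chi''(\xi+i\pi+s)=ue^s(1+O(1/\xi))\quad\text{for }|s|\leq\tfrac12,
\end{equation}
and $\phi_\chi'$ has exactly one zero $z_\chi$ with $|z_\chi-\xi-i\pi|<\frac12$. This zero satisfies
\begin{equation}\label{eq:zchi}
z_\chi=\xi+i\pi(1+1/\xi)+O(\xi^{-2}).
\end{equation}
Uniformly for $0\leq w\leq2$ we have
\[
\sigma_\chi(u-w)=\Re\big\{A_\chi e^{wz_\chi}(1+O(u^{-1/2}))\big\}+O(E),
\quad\text{where }A_\chi:=\sqrt{\frac2{\pi\phi_\chi''(z_\chi)}}\,e^{\phi_\chi(z_\chi)}.
\]
\end{proposition}

We prove Proposition \ref{prop:structure} in the appendix.

\subsection{Deductions}

\begin{proof}[Proof of Theorem \ref{thm:size}]
By Proposition \ref{prop:asymp} and \eqref{eq:rho}, we have $\gamma(u)\sim-2\rho(u)e^{G_*-H}$ and $G_*-H\sim-\pi^2u/(2\log^2u)$.
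\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:QR}]
Let $x=y^u$. The number of residues is $\frac12\Psi(x,y;1)+\frac12\Psi(x,y;(\frac\cdot\ell))$, and $\Psi(x,y;1)\sim\rho(u)x$. By quadratic reciprocity and Dirichlet's theorem, every choice of signs on the primes up to $y$ comes from some $\ell>y$. By Proposition \ref{prop:smooth} the limit is therefore $\frac12+\gamma(u)/(2\rho(u))$, and we apply Theorem \ref{thm:size}.
\end{proof}

\section{The size of $\gamma(u)$}

In this section we prove Proposition \ref{prop:asymp}.

\subsection{Functions with one change of sign}
Let $\frac25\leq a\leq\frac35$. Then $\chi_a$ pretends to be $-1$, since $e^{3\xi/5}=o(L)$. Write $\phi_a:=\phi_{\chi_a}$ and $z(a):=z_{\chi_a}$. Directly from the definition,
\begin{equation}\label{eq:phia}
\phi_a'(z)=\frac{2e^{az}-e^z-1}z-u,\qquad
\frac{\partial\phi_a(z)}{\partial a}=\frac{2e^{az}}a,\qquad
\frac{\partial\phi_a'(z)}{\partial a}=2e^{az}.
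\end{equation}
By the implicit function theorem $z(a)$ is smooth, and $z'(a)=-2e^{az(a)}/\phi_a''(z(a))=o(1)$. By \eqref{eq:zchi}, $a\Im z(a)$ therefore increases strictly from $\frac25\pi+o(1)$ to $\frac35\pi+o(1)$. Let $a_*$ be the point at which it equals $\frac\pi2$, and put $z_*:=z(a_*)$.

If $|z-\xi-i\pi|<\frac12$ then $a:=\pi/(2\Im z)$ lies in $[\frac25,\frac35]$, and \eqref{eq:zstar} says exactly that $\phi_a'(z)=0$. Hence $z_*$ is the only solution of \eqref{eq:zstar} in this disc.

\begin{lemma}\label{lem:height}
We have $G_*=\Re\phi_{a_*}(z_*)=H-L+O(u/\xi^3)$. If $\chi$ pretends to be $-1$ and $\tau=\Im z_\chi$ then
\begin{equation}\label{eq:chain}
\Re\phi_\chi(z_\chi)\leq\Re\phi_\chi(\eta_*+i\tau)\leq G(\eta_*,\tau)\leq G_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\tau-\pi|\leq\frac1{10}$, $a=\pi/(2\tau)$ and $z=\eta_*+i\tau$. Then $\chi_a(t)=\sgn\cos\tau t$ almost everywhere on $[0,1]$, so $G(\eta_*,\tau)=\Re\phi_a(z)$. Since $e^{az}=ie^{a\eta_*}$, we obtain from \eqref{eq:phia} that
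\[
\frac d{d\tau}G(\eta_*,\tau)=-\Im\phi_a'(z),\qquad
\frac{d^2}{d\tau^2}G(\eta_*,\tau)=-\Re\phi_a''(z)+\frac{\pi e^{a\eta_*}}{\tau^2}.
\]
The first derivative vanishes at $\tau_*$, and the second is negative by \eqref{eq:second}. This proves the last inequality in \eqref{eq:chain}. The middle one is \eqref{eq:G}. The first holds because $\eta\mapsto\Re\phi_\chi(\eta+i\Im z_\chi)$ is convex for admissible $\eta$, by \eqref{eq:second}, and is stationary at $\Re z_\chi$.

It remains to evaluate $G_*$. By \eqref{eq:moments},
\[
G_*=H-\int_0^1e^{\eta_*t}\,\frac{1-|\cos\tau_*t|}t\,dt+O\Big(\frac u{\xi^3}\Big).
\]
The range $t\leq\frac34$ contributes $O(e^{3\xi/4})$. For $t=1-r\geq\frac34$, \eqref{eq:zchi} gives $\tau_*t-\pi=\pi(1/\xi-r)+O(\xi^{-2}+r/\xi)$, and so
\[
\frac{1-|\cos\tau_*t|}t=\frac{\pi^2}2\Big(r-\frac1\xi\Big)^2+O\Big(\Big(r+\frac1\xi\Big)^3\Big).
\]
By \eqref{eq:moments} the integral is $\frac{\pi^2}2(2-2+1)u/\xi^2+O(u/\xi^3)=L+O(u/\xi^3)$.
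\end{proof}

\subsection{Adjusting the phase}

\begin{proof}[Proof of Proposition \ref{prop:asymp}]
Put $M:=\sqrt{2/(\pi u)}\,e^{G_*}$, so that $E\ll e^{-L/2}M$ by Lemma \ref{lem:height}. If $\chi$ pretends to be $-1$ then $\phi_\chi''(z_\chi)=u(1+O(1/\xi))$, and \eqref{eq:chain} gives
\begin{equation}\label{eq:Aupper}
|A_\chi|\leq(1+O(1/\xi))M.
\end{equation}
The two parts of Proposition \ref{prop:structure} now show that $\gamma(u)\geq-(1+O(1/\xi))M$.

For the reverse inequality we move $a$ slightly away from $a_*$, which rotates $A_{\chi_a}$ but hardly changes its modulus. Let $W(a):=\phi_a(z(a))$. Since $\phi_a'(z(a))=0$, \eqref{eq:phia} gives $W'(a)=2e^{az(a)}/a$. In particular $W'(a_*)=iK$, where $K:=2e^{a_*\eta_*}/a_*\gg u^{2/5}$. If $|a-a_*|\leq\pi/K$ then $az(a)=a_*z_*+O(\xi/K)$, and therefore
\[
W(a)=W(a_*)+iK(a-a_*)+O(\xi/K).
\]
Choose $a$ in this range with $\Im W(a_*)+K(a-a_*)\equiv\pi\pmod{2\pi}$. As $\Re W(a_*)=G_*$ we have $A_{\chi_a}=-(1+O(1/\xi))M$. Hence
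\begin{equation}\label{eq:example}
\sigma_a(u)=-(1+O(1/\xi))M\quad\text{for some }a\in[\tfrac25,\tfrac35],
\end{equation}
which completes the proof.
\end{proof}

\section{The extremal functions}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $0<\delta\leq\frac25$. By compactness, $\sigma_\chi(u)$ attains its minimum on $\mc C_\delta$. We show that every minimizer $\chi$ is almost everywhere equal to some $\chi_a$ with $a=\frac12-\frac1{2\xi}+O(\xi^{-2})$. Such a $\chi_a$ lies in $\mc C_{2/5}$, so the minimum does not depend on $\delta$, and the theorem follows.

Write $\sigma=\sigma_\chi$. By \eqref{eq:example} we have $\sigma(u)\leq-(1+O(1/\xi))M$. Proposition \ref{prop:structure} then shows that $\chi$ pretends to be $-1$. Together with \eqref{eq:Aupper}, it also shows that $A_\chi=-Ae^{i\theta}$, where $A=(1+O(1/\xi))M>0$ and $\theta$ is real and $O(\xi^{-1/2})$. Writing $z_\chi=\eta+i\tau$, we obtain
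\begin{equation}\label{eq:wave}
\sigma(u-w)=-Ae^{\eta w}\big(\cos(\tau w+\theta)+O(u^{-1/2})\big)\quad\text{for }0\leq w\leq2.
\end{equation}
Define $t_0=\frac12+o(1)$ by $\tau t_0+\theta=\frac\pi2$. Let $a\leq b$ be the first and last zeros on $[0,1]$ of the continuous function $t\mapsto\sigma(u-t)$. By \eqref{eq:wave} both exist and are $t_0+O(u^{-1/2})$, and this function is negative on $[0,a)$ and positive on $(b,1]$.

If $\tilde\chi\in\mc C_\delta$ and $0<\lambda<1$ then \eqref{eq:compare} gives
\[
\sigma_{\chi+\lambda(\tilde\chi-\chi)}(u)=\sigma(u)+\lambda\int_\delta^1(\tilde\chi(t)-\chi(t))\,\sigma(u-t)\frac{dt}t+O_\delta(\lambda^2).
\]
By minimality the integral is non-negative for every $\tilde\chi$. Hence, almost everywhere,
\[
\chi=1\text{ on }[0,a)\quad\text{and}\quad\chi=-1\text{ on }(b,1].
\]

We claim that $h:=b-a$ is zero. Suppose that $h>0$, and put $\chi(t)=0$ for $t<0$. Both $\sigma(u-a)$ and $\sigma(u-b)$ vanish, so subtracting the corresponding cases of \eqref{eq:IE} gives
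\[
\int_0^{1+h}(\chi(t)-\chi(t-h))\,\sigma(u-a-t)\,dt=0.
\]
Almost everywhere, $\chi(t)-\chi(t-h)$ equals $1$ on $[0,h]$ and on $[1,1+h]$, is at most $2$ in size on $[a,b+h]$, and vanishes elsewhere. By \eqref{eq:wave} it follows that
\begin{equation}\label{eq:small}
\Big|\int_1^{1+h}\sigma(u-a-t)\,dt\Big|\leq5h\max_{0\leq t\leq3/5}|\sigma(u-a-t)|\ll hAe^{\eta(a+3/5)}.
\end{equation}
On the other hand, if $1\leq t\leq1+h$ then $w:=a+t=t_0+1+O(u^{-1/2})$, and by \eqref{eq:zchi},
\[
\cos(\tau w+\theta)=-\sin\tau+O(u^{-1/2})=\frac{\pi+o(1)}\xi.
\]
So \eqref{eq:wave} shows that the left-hand side of \eqref{eq:small} is $\gg hAe^{\eta(a+1)}/\xi$. This forces $e^{2\xi/5}\ll\xi$, which is false for large $u$. Thus $h=0$ and $\chi=\chi_a$.

Finally we locate $a$. Since $A\gg M$, the terms of \eqref{eq:chain} differ by $O(1)$. Hence
\[
1\gg G(\eta_*,\tau)-\Re\phi_a(\eta_*+i\tau)=2\Big|\int_a^{\pi/(2\tau)}e^{\eta_*t}|\cos\tau t|\frac{dt}t\Big|\gg e^{2\xi/5}\Big(a-\frac\pi{2\tau}\Big)^2.
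\]
By \eqref{eq:zchi} we have $\pi/(2\tau)=\frac12-\frac1{2\xi}+O(\xi^{-2})$, and so the same is true of $a$.
\end{proof}

\section{Sums over smooth numbers}\label{sec:smooth}

We use three known results.
\begin{itemize}
\item (Hall and Tenenbaum \cite{HT}.) If $f:\mathbb N\to[-1,1]$ is multiplicative then
\begin{equation}\label{eq:HT}
\sum_{n\leq x}f(n)\ll x\exp\Big(-0.32\sum_{p\leq x}\frac{1-f(p)}p\Big).
\end{equation}
\item (\cite[Thm.~III.3.5]{Ten}.) If $h$ is multiplicative and $|h|\leq2$ on prime powers then, for $t\geq2$,
\begin{equation}\label{eq:upper}
\sum_{d\leq t}|h(d)|\ll\frac t{\log t}\sum_{d\leq t}\frac{|h(d)|}d.
\end{equation}
\item (\cite[Prop.~1]{GSSpec}, rescaled.) Let $g$ be multiplicative with $|g|\leq1$, and $g(n)=1$ for $n\leq y^\delta$. Put $\chi_g(t)=1$ for $t\leq\delta$, and $\chi_g(t)=\sum_{p\leq y^t}g(p)\log p\,/\sum_{p\leq y^t}\log p$ for $t>\delta$. Then, with $\sigma_{\chi_g}$ given by \eqref{eq:series},
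\begin{equation}\label{eq:GSProp}
y^{-u}\sum_{n\leq y^u}g(n)=\sigma_{\chi_g}(u)+O\Big(\frac u{\delta^2\log y}\Big).
\end{equation}
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Step functions that take the values $\pm1$ on $[0,1]$ are weak-$*$ dense in $\mc C_\delta$. So there is such a $\chi$ with $\sigma_\chi(u)$ as close to $\gamma(u)$ as we please. Let $g$ be completely multiplicative with $g(p)=\chi(\frac{\log p}{\log y})$. Then $\chi_g\to\chi$ almost everywhere as $y\to\infty$, and so $\Psi(x,y;g)=(\sigma_\chi(u)+o(1))x$ by \eqref{eq:GSProp} and \eqref{eq:series}. The values $g(p)$ with $p>y$ do not affect $\Psi(x,y;g)$, so this gives the upper bound for both minima.

For the lower bound we may suppose that $f(p)=0$ for $p>y$. Since $\gamma(u)<0$, by \eqref{eq:HT} we may also suppose that $\sum_{p\leq x}(1-f(p))/p\ll1$; from now on the implied constants depend on $u$. Fix a small $\delta>0$. Let $g$ be completely multiplicative, with $g(p)=1$ for $p\leq y^\delta$ and $g(p)=f(p)$ otherwise. We have $\chi_g(t)\ll y^{1-t}$ for $t>1$, so by \eqref{eq:series} truncating $\chi_g$ at $1$ changes $\sigma_{\chi_g}(u)$ by $o(1)$. Hence \eqref{eq:GSProp} gives $\sum_{n\leq x}g(n)\geq(\gamma(u)-o(1))x$.

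Write $h:=\mu*f=h_1*h_2$, where $h_2:=\mu*g$ and $h_1$ is the restriction of $h$ to the $y^\delta$-smooth integers. Since $|h(p^k)|\leq1-f(p)$, we have $\sum_{d\leq x}|h(d)|/d\ll1$ and
\[
\sum_m\frac{|h_1(m)|\log2m}m\ll1+\delta\log y.
\]
By \eqref{eq:upper} and partial summation,
\[
\frac1x\sum_{n\leq x}f(n)=\sum_{d\leq x}\frac{h(d)}d+o(1)
\quad\text{and}\quad
\sum_{x/m<d\leq x}\frac{|h_2(d)|}d\ll\frac{\log2m}{\log x}\quad(m\geq1).
\]
The first estimate also holds for $g$ and $h_2$. Therefore
\[
\frac1x\sum_{n\leq x}f(n)=\sum_m\frac{h_1(m)}m\sum_{d\leq x/m}\frac{h_2(d)}d+o(1)=\frac\Theta x\sum_{n\leq x}g(n)+O(\delta)+o(1),
\]
where $\Theta:=\prod_{p\leq y^\delta}\frac{1-1/p}{1-f(p)/p}\in(0,1]$. The right-hand side is at least $\gamma(u)-O(\delta)-o(1)$, and we let $\delta\to0$.
\end{proof}

\section{Character sums}\label{sec:char}

\subsection{Sums of length $(\log|D|)^B$}
We remove the large primes by taking a high moment, as was done for the characters to a given modulus in \cite[Thm.~1]{GSLarge}.

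\begin{proof}[Proof of Theorem \ref{thm:sparse}]
It suffices to treat $X<|D|\leq2X$. Put $y=\log X$, $x=y^B$ and $Y=y^{1+\eps/4}$. Let $\mc N$ be the set of $n\leq x$ with $P(n)>Y$ and $P(n)^2\nmid n$, and let $T_D:=\sum_{n\in\mc N}(\frac Dn)$. At most $(\eps/4+o(1))x$ integers $n\leq x$ are neither $y$-smooth nor in $\mc N$, so
\begin{equation}\label{eq:split}
\big|xS(D,B)-\Psi(x,y;(\tfrac D\cdot))-T_D\big|\leq(\eps/4+o(1))x.
\end{equation}

Let $k=\lfloor\log X/(4\log x)\rfloor$, so that $x^{2k}\leq\sqrt X$. If $m$ is not a square then $D\mapsto(\frac Dm)$ is a non-principal character mod $4m$. Summing over all integers $|D|\leq2X$, we get
\[
\sum_{|D|\leq2X}T_D^{2k}\ll X\,\mathbb E[T^{2k}]+x^{2k}\sqrt X.
\]
Here $T:=\sum_{n\in\mc N}r(n)$, where $r$ is completely multiplicative and the $r(p)$ are independent uniform signs. Now
\[
T=\sum_{Y<p\leq x}r(p)\sum_{m\leq x/p,\ P(m)<p}r(m)
\]
is a sum of martingale differences bounded by $x/p$. Azuma's inequality gives $\mathbb P(|T|>\lambda x)\leq2e^{-\lambda^2Y/2}$, whence $\mathbb E[T^{2k}]\leq2(2kx^2/Y)^k$. Since $k=o(y)$, the number of $D$ with $|T_D|>\eps x/4$ is
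\[
\ll X\Big(\frac{32k}{\eps^2Y}\Big)^k+\Big(\frac4\eps\Big)^{2k}\sqrt X\leq Xy^{-\eps k/4}+X^{1/2+o(1)}\ll X^{1-\eps/(20B)}.
\]
For every other $D$, \eqref{eq:split} and Proposition \ref{prop:smooth} give $S(D,B)\geq\gamma(B)-\eps/2-o(1)$. This proves the second assertion.

For the first, choose $f$ with values $\pm1$ and $\Psi(x,y;f)=(\gamma(B)+o(1))x$. Let $y_0=y/\log y$ and $Q=4\prod_{p\leq y_0}p=X^{o(1)}$. There is a reduced class mod $Q$ on which $D\equiv1\pmod4$ and $(\frac Dp)=f(p)$ for all $p\leq y_0$. It contains $\gg X/Q$ squarefree $D\in(X,2X]$, and these are fundamental discriminants. Since $\sum_{y_0<p\leq y}1/p=o(1)$, each has $\Psi(x,y;(\frac D\cdot))=(\gamma(B)+o(1))x$. By \eqref{eq:split}, all but $O(X^{1-\eps/(20B)})$ of them satisfy $S(D,B)<\gamma(B)+\eps$.
\end{proof}

\subsection{Longer sums}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Implied constants may depend on $\eps$. Define a multiplicative function $g$ as follows. For $p\leq y$ let $g(p^k)=\chi_{a_*}(\frac{\log p}{\log y})^k$. For $p>y$ and $k\geq1$ let $g(p^k)$ be $p/(p+1)$ if $k$ is even, and $0$ if $k$ is odd.

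Let $Q=4\prod_{p\leq y}p=q^{1/4+o(1)}$. Take a reduced class mod $Q$ on which $D\equiv1\pmod4$ and $(\frac Dp)=g(p)$ for $p\leq y$. Writing $\mu^2(D)=\sum_{d^2|D}\mu(d)$ and summing over the $D\in(q,2q]$ in this class, we find that
\[
\sum_D\mu^2(D)\kr Dn=g(n)\,\frac qQ\prod_{p>y}\Big(1-\frac1{p^2}\Big)+O(n\sqrt q).
\]
So if $x=q^{o(1)}$ then the average of $\sum_{n\leq x}(\frac Dn)$ over these fundamental discriminants is $\sum_{n\leq x}g(n)+o(1)$. The bound claimed in the theorem tends to $-\infty$, so it suffices to prove it for $\sum_{n\leq x}g(n)$.

Put $R(v):=y^{-v}\sum_{n\leq y^v}g(n)$, and define $R^+(v)$ in the same way with $|g|$. Let $|\Re z-\xi|\leq1$ and $|\Im z|\leq4$, and put $s=1-z/\log y$, so that $\Re s\geq\frac12+\frac\eps2$. Then
\begin{equation}\label{eq:Rhat}
\int_0^\infty R(v)e^{z(v-u)}\,dv=\frac{e^{-uz}}{s\log y}\exp\Big(\sum_{p\leq y}\frac{g(p)}{p^s}+O(1)\Big)=\exp\Big(\phi_{a_*}(z)+O\Big(\frac u{\xi^3}\Big)\Big).
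\end{equation}
The last step uses $\xi\ll\log y$, and partial summation from the prime number theorem in the form $\sum_{p\leq t}1/p=\log\log t+c+O((\log t)^{-5})$. The same formula holds for $R^+$, with $\gamma_0+I(z)-uz$ in place of $\phi_{a_*}(z)$.

We apply \eqref{eq:Rhat} at $z_*$, and also at $\eta_*$, where $\phi_{a_*}(\eta_*)=H-(2+o(1))u$. By Lemma \ref{lem:height} there is a real $\theta$ for which
\[
\int_0^\infty R(v)e^{\eta_*(v-u)}\big(1-\cos(\tau_*v+\theta)\big)\,dv\leq-e^{H-L+O(u/\xi^3)}.
\]
Let $\lambda=4/\xi$. The part of this integral with $|v-u|>\lambda u$ has size at most
\[
2e^{-\lambda^2u}\sum_\pm\int_0^\infty R^+(v)e^{(\eta_*\pm\lambda)(v-u)}\,dv=\exp\Big(H-(8+o(1))\frac u{\xi^2}\Big),
\]
by Taylor's theorem for $I$ at $\xi$. This is negligible, since $8>\pi^2/2$. The weight $1-\cos(\tau_*v+\theta)$ is non-negative, so some $v$ with $|v-u|\leq\lambda u$ satisfies
\[
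R(v)e^{\eta_*(v-u)}\leq-e^{H-L+O(u/\xi^3)}.
\]
As $\rho$ is decreasing, \eqref{eq:rho} and \eqref{eq:moments} give $\rho(v)e^{\eta_*(v-u)}\ll\xi e^{I(\eta_*)-u\eta_*}=e^{H+O(u/\xi^3)}$. Therefore $R(v)\leq-\rho(v)e^{-(1+o(1))L}$, as required.
\end{proof}

\appendix
\section{Auxiliary results towards Proposition \ref{prop:structure}}

Let $\mc I_j:=[j\pi-\frac1{10},j\pi+\frac1{10}]$. For admissible $\eta$ and $0\leq w\leq2$ put
\[
J_j(\eta,w):=\frac1{2\pi}\int_{\mc I_j}e^{\phi_\chi(z)+wz}\,d\tau,\quad\text{where }z=\eta+i\tau.
\]

\subsection{Discarding the other frequencies}

\begin{lemma}\label{lem:tails}
For every $\chi\in\mc C$, admissible $\eta$ and $0\leq w\leq2$,
\[
\sigma_\chi(u-w)=J_0(\eta,w)+2\Re J_1(\eta,w)+O(E).
\]
\end{lemma}

\begin{proof}
Let $\mc I=\mc I_{-1}\cup\mc I_0\cup\mc I_1$. We first show that
\begin{equation}\label{eq:Delta}
\Delta(\tau):=\int_{1/2}^1e^{\eta t}(1-|\cos\tau t|)\frac{dt}t\geq3L\quad\text{for }\tau\notin\mc I.
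\end{equation}
If $|\tau|\leq6$ and $\frac{119}{120}\leq t\leq1$ then $\tau t$ is at least $\frac1{20}$ away from $\pi\mathbb Z$, so $\Delta(\tau)\gg u$. If $|\tau|\geq6$ we use $1-|\cos\theta|\geq\frac14(1-\cos2\theta)$ to get
\[
\Delta(\tau)\geq\frac{e^\eta}4\Big(\frac1\eta-\frac1{\sqrt{\eta^2+144}}\Big)-O(e^{\eta/2})=(18+o(1))\frac u{\xi^2}.
\]
Since $18>3\pi^2/2$, this proves \eqref{eq:Delta}.

Now take $\tilde\chi=\chi1_{[0,1/2]}$ in \eqref{eq:compare}. Write $\tilde\sigma=\sigma_{\tilde\chi}$, and put
\[
F(z):=\int_0^\infty\tilde\sigma(v)e^{zv}\,dv,\qquad\hat\psi(z):=\int_{1/2}^1\chi(t)e^{zt}\frac{dt}t,
\]
so that $F(z)e^{\hat\psi(z)-uz}=e^{\phi_\chi(z)}$. By \eqref{eq:major} we have $|\tilde\sigma(v)|\leq\rho(2v)$, and so $|F(z)|\ll e^{I(\eta/2)}=e^{O(\sqrt u)}$ on the line $\Re z=\eta$. Moreover
\[
|e^{\hat\psi}-1-\hat\psi|\leq|\hat\psi|^2\max\{1,e^{\Re\hat\psi}\}\quad\text{and}\quad\int_{\mathbb R}|\hat\psi(\eta+i\tau)|^2\,d\tau\ll e^{2\eta},
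\]
the latter by Plancherel's theorem. We may therefore apply Fourier inversion to the continuous function $\sigma_\chi-\tilde\sigma-\tilde\sigma*\psi$. At $v=u-w$ this gives
\[
\sigma_\chi(v)=\tilde\sigma(v)+(\tilde\sigma*\psi)(v)+\frac1{2\pi}\int_{\mathbb R}F(z)\big(e^{\hat\psi(z)}-1-\hat\psi(z)\big)e^{-vz}\,d\tau.
\]
The first two terms are $\ll\rho(2u-6)=u^{-2u+o(u)}\ll E$. If $\tau\notin\mc I$ then $\Re\hat\psi(z)\leq I(\eta)+\log2-3L$ by \eqref{eq:Delta}, and this bound is positive as $I(\eta)\sim u$. By \eqref{eq:moments}, these $\tau$ contribute at most $e^{H-3L+O(u/\xi^3)}\ll E$. On $\mc I$, the term $F(z)(1+\hat\psi(z))e^{-vz}$ has size at most $e^{-u\eta+O(\sqrt u)}=e^{H-(1+o(1))u}\ll E$. What remains is $J_{-1}+J_0+J_1$, and $J_{-1}=\overline{J_1}$.
\end{proof}

\begin{lemma}\label{lem:repel}
Let $j\in\{0,1\}$. If $\chi$ does not pretend to be $(-1)^j$ then $J_j(\eta,w)\ll E$.
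\end{lemma}

\begin{proof}
It suffices to show that $\Re\phi_\chi(\eta+i\tau)<H-3L$ for $\tau\in\mc I_j$. If this fails at some $\tau$ then \eqref{eq:moments} gives
\[
\int_0^1e^{\eta t}(1-\chi(t)\cos\tau t)\,dt\leq(3+o(1))L.
\]
For $\frac34\leq t\leq1$ we have $(-1)^j\cos\tau t\geq\frac12$, and so $1-\chi(t)\cos\tau t\geq\frac12|\chi(t)-(-1)^j|$. Hence
\[
\int_0^1|\chi(t)-(-1)^j|e^{\xi t}\,dt\leq(6+o(1))L+O(e^{3\xi/4})<7L,
\]
contrary to the hypothesis.
\end{proof}

\subsection{The saddle point}

\begin{lemma}\label{lem:saddle}
Let $j\in\{0,1\}$, and suppose that $\chi$ pretends to be $(-1)^j$. Then $\phi_\chi''(\xi+ij\pi+s)=ue^s(1+O(1/\xi))$ for $|s|\leq\frac12$. In this disc $\phi_\chi'$ has exactly one zero $z_\chi$, and $z_\chi=\xi+ij\pi(1+1/\xi)+O(\xi^{-2})$. Moreover
\[
J_j(\Re z_\chi,w)=\frac{e^{\phi_\chi(z_\chi)+wz_\chi}}{\sqrt{2\pi\phi_\chi''(z_\chi)}}\big(1+O(u^{-1/2})\big).
\]
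\end{lemma}

\begin{proof}
Let $z=\xi+ij\pi+s$. We have $\phi_\chi'(z)=\int_0^1\chi(t)e^{zt}dt-u$ and $\phi_\chi''(z)=\int_0^1t\chi(t)e^{zt}dt$. Replacing $\chi$ by $(-1)^j$ changes each integral by $O(u/\xi^2)$. Since $e^\xi=1+u\xi$, this gives the formula for $\phi_\chi''$, and also
\[
\frac{\phi_\chi'(z)}u=e^s\Big(1-\frac{ij\pi+s}\xi\Big)-1+O(\xi^{-2}).
\]
By Rouch\'e's theorem this has as many zeros in $|s|\leq\frac12$ as $e^s-1$ does, namely one. At that zero $s\ll1/\xi$, and hence $s=ij\pi/\xi+O(\xi^{-2})$. In particular $\Re z_\chi$ is admissible.

On the segment of integration write $z=z_\chi+ir$. There we have $\Re\phi_\chi''\geq0.9u$ and $\phi_\chi'''\ll u$. So $\Re\phi_\chi(z)\leq\Re\phi_\chi(z_\chi)-0.4ur^2$, and
\[
e^{\phi_\chi(z)-\phi_\chi(z_\chi)+iwr}=e^{-\phi_\chi''(z_\chi)r^2/2}+O\big((u|r|^3+|r|)e^{-0.4ur^2}\big).
\]
The range of $r$ contains $[-\frac1{20},\frac1{20}]$. The integral over $r$ is therefore $\sqrt{2\pi/\phi_\chi''(z_\chi)}+O(1/u)$, which gives the result.
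\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
If $\chi$ pretends to be neither $1$ nor $-1$ then $\sigma_\chi(u)\ll E$ by Lemmas \ref{lem:tails} and \ref{lem:repel}. Otherwise it pretends to be $(-1)^j$ for exactly one $j$. We apply Lemma \ref{lem:tails} with $\eta=\Re z_\chi$, and note that $J_{1-j}\ll E$ by Lemma \ref{lem:repel}.

If $j=0$ then $z_\chi$ is real, since the zeros of $\phi_\chi'$ are symmetric about the real axis. The real number $J_0(z_\chi,0)$ is then positive by Lemma \ref{lem:saddle}, which completes the proof of (a). If $j=1$ then Lemma \ref{lem:saddle} gives (b).
\end{proof}

\end{document}
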